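\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{ex}[prop]{Example}
\newtheorem{ass}[prop]{Assumption}

\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\stab}{Stab}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\SL}{SL}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
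\newcommand{\cP}{\mathcal P}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fn}{\mathfrak n}
\newcommand{\eps}{\varepsilon}
\newcommand{\git}{/\!/}
\newcommand{\lv}[1]{\langle #1\rangle}
\newcommand{\hX}{\widehat X}
\newcommand{\tL}{\widetilde L}
\newcommand{\tT}{\widetilde T}
\setlist[enumerate]{label=\textup{(\roman*)}}

\title{An existence criterion for quotients by parabolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hoskins and Jackson construct quotients by parabolic subgroups of $\SL_N$ under assumptions on the minimal weight spaces and on the stabilisers of their points. We remove both kinds of assumption, for parabolic subgroups of any reductive group acting on any projective variety. The Hilbert--Mumford stable locus for quotienting in stages has a geometric quotient if and only if the stabiliser dimension is locally constant on this locus itself. The quotient is then projective over the reductive quotient of the stable minimal weight space. When the dimension jumps, explicit rank conditions cut the stable locus into pieces with quasi-projective geometric quotients. Examples show that the criterion fails for other linearisations.
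\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Mumford's Geometric Invariant Theory (GIT) \cite{MFK} gives a simple way to produce a projective orbit space for a reductive group: find the semistable points by the Hilbert--Mumford criterion, and check that their stabilisers are finite. Nothing needs to be known about the points that are thrown away. Moduli problems for unstable objects, such as sheaves of fixed Harder--Narasimhan (HN) type, lead instead to actions of parabolic groups $P=U\rtimes L$. The theorems of non-reductive GIT that apply to them do make assumptions about the stabilisers of discarded points. We show that, for the stability condition studied by Hoskins and Jackson \cite{HJ}, only the stable points matter, and that the resulting condition is necessary as well as sufficient.

\subsection{Stabiliser assumptions in non-reductive GIT}

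Let $P$ act linearly on a projective variety $X$, and let $p:X_{\min}\to Z$ be the retraction onto the minimal weight space of a one-parameter subgroup (1-PS) grading $U$. The $\widehat U$-theorem of B\'erczi, Doran, Hawes and Kirwan \cite{BDHK,BDHK2} requires the $U$-stabilisers to have constant dimension on $X_{\min}$. If they do not, one can blow up \cite{BDHK2} or stratify \cite{BHK}, but the sets of which one gets quotients are then hard to describe.

For HN types of length greater than two, a torus of rank greater than one acts trivially on $Z$. The main theorem of \cite{HJ}, Theorem 1.2, deals with this for $P<\SL_N$ by quotienting in stages. It assumes a condition (QiS) on the minimal weight spaces of the various stages, which already fails for plane quintics \cite[\S4.4]{HJ}. It gives a quasi-projective quotient under a condition (WUU), that some point of $Z$ has generic unipotent stabilisers. It gives a projective quotient under a condition (U), which asks this of all semistable points of $Z$ and also that these points are stable.

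The most general results we know are those of Hamilton, Hoskins and Jackson \cite[Theorem 1.2]{HHJ} and of Cooper and Modin \cite{CM}, which follow work of Qiao \cite{Qiao} and Modin \cite{Modin}. They allow twisting by any character, and \cite{CM} allows stacks over any base. For varieties in characteristic zero, however, they work over a part of $Z$ above which $\dim\stab_U$ is locally constant. In particular, they need $x$ and $p(x)$ to have $U$-stabilisers of the same dimension.

\subsection{The main results}

Let $P$ be a parabolic subgroup of a reductive group, or more generally a group as in Assumption \ref{ass:group}. In the parabolic case let $T$ be the connected centre of $L$ and let $R=[L,L]$. An ordered basis $\lambda_1,\dots,\lambda_r$ of 1-PSs of $T$, one for each stage, orders the $T$-weights lexicographically. Let $X\subset\PP(V)$ be any closed $P$-invariant subvariety and let $p:X_{\min}\to Z$ be the projection to the smallest weight space. Write $Z^s\subset Z^{ss}$ for the stable and semistable loci for $R$.

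Every other weight has a \emph{level}: the last $i$ for which $\lambda_i$ distinguishes it from the smallest weight. We call $x\in X_{\min}$ \emph{non-split} if every point of $Ux$ has a non-zero component of each level $1,\dots,r$, and we set
\[X^{ns}:=\{x\in p^{-1}(Z^s): x\text{ is non-split}\}.\]
Over $Z^s$, this is the Hilbert--Mumford stable locus for the linearisation given by the character $\chi_\eps=(\eps,\eps^2,\dots,\eps^r)$ with $0<\eps\ll1$ (Proposition \ref{prop:HM}). Under (QiS), it is the stable locus of \cite{HJ} with the stabiliser conditions deleted from the definition (Proposition \ref{prop:compare}). A priori it is only constructible.

\begin{thm}\label{main1}
The following statements are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The function $\dim\stab_U$ is locally constant on $X^{ns}$.
\item The set $X^{ns}$ is locally closed and has a geometric $P$-quotient.
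\item The set $X^{ns}$ is locally closed and has a geometric $P$-quotient which is projective over $Z^s/R$.
\end{enumerate}
Suppose that they hold and that $X^{ns}$ is dense in $X$. Then $X^{ns}$ is open, and $X^{ns}/P$ is projective if and only if $Z^s=Z^{ss}$. In that case the ring of $P$-invariant sections for the linearisation $\chi_\eps$ is finitely generated, and $X^{ns}/P$ is its projective spectrum.
\end{thm}

Thus (QiS) and (U) are replaced by a condition that cannot be weakened. For $r\ge2$, condition (a) is strictly weaker than the stabiliser hypotheses of \cite{HJ,HHJ,CM}: in Example \ref{ex:new} we get a projective quotient although no point of $Z$ has a generic $U$-stabiliser. Theorem \ref{thm:good} gives projective good quotients when $Z^s\neq Z^{ss}$.

Our second theorem applies whether or not (a) holds, and for every character. We attach to $x=[v]\in X_{\min}$ the ranks of the truncations of the linear map $\Lie U\to V$, $\xi\mapsto\xi v$. We also attach to it the cone $\Cone(x)$ spanned by the weights of a normal form of $v$, which is found by successive elimination. The \emph{type} of $x$ records these ranks and the linear span of $\Cone(x)$; see Definition \ref{def:type}.

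\begin{thm}\label{main2}
The sets $X_\delta$ of points of type $\delta$ form a finite partition of $X_{\min}$ into locally closed $P$-invariant subvarieties. For each $\delta$ and each rational character $\chi$ of $T$, the set
\[X_\delta(\chi):=\{x\in X_\delta: p(x)\in Z^s\text{ and $\chi$ lies in the relative interior of }\Cone(x)\}\]
is open in $X_\delta$, and has a quasi-projective geometric $P$-quotient with a natural projective completion. Moreover, the following statements hold.
\begin{enumerate}
\item The set $X_\delta(\chi)$ contains all points of $X_\delta\cap p^{-1}(Z^s)$ that are Hilbert--Mumford stable for $\chi$.
\item We have $X_\delta(\chi_\eps)=X_\delta\cap X^{ns}$ for $0<\eps\ll 1$.
\item Every point of $X_\delta\cap p^{-1}(Z^s)$ lies in $X_\delta(\chi)$ for some $\chi$.
\end{enumerate}
\end{thm}

If $X$ is irreducible and $Z^s\ne\emptyset$, the generic type and a suitable $\chi$ therefore give an explicit dense open set with a geometric quotient. Neither (QiS) nor (WUU) is needed.

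Two natural strengthenings are false. Theorem \ref{main1} fails if $\chi_\eps$ is replaced by an arbitrary small character (Example \ref{ex:chamber}). In Theorem \ref{main2} it is not enough to fix the stabiliser dimension in place of the type (Example \ref{ex:nonsep}). We also find that the quasi-projective half of \cite[Theorem 1.2]{HJ}, as stated in the version cited, needs a small correction (Example \ref{ex:literal}). Theorem \ref{main2} contains the corrected statement.

\subsection{Applications}

For sheaves, $X^{ns}$ parametrises the sheaves with stable HN factors for which no step of the HN filtration splits. These have a geometric quotient exactly when the dimension of their endomorphism algebras is locally constant. We also show that the stabiliser hypothesis of the $\widehat U$-theorem is necessary for its conclusion.

\subsection{Overview of the paper}

In \S\ref{sec:git} we fix notation, describe the Hilbert--Mumford locus and construct normal forms. We prove Theorem \ref{main1} in \S\ref{sec:proof1}. The idea of working in stages is taken from \cite{HJ}, and the use of local slices from \cite{BDHK2,HHJ}. The main new step is Proposition \ref{prop:limits}. It shows that a jump in stabiliser dimension at a relevant limit of stable points can always be seen at a stable point. We prove Theorem \ref{main2} in \S\ref{sec:proof2}. The comparison with \cite{HJ} and the examples are in \S\ref{sec:compare}, and the applications are in \S\ref{sec:app}.

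\subsection*{Notation and Conventions}

The field $k$ is algebraically closed of characteristic zero. A variety is a reduced separated $k$-scheme of finite type, not necessarily irreducible; Example \ref{ex:nonred} explains why we exclude nilpotents. Points are closed points, and locally closed sets have their reduced structure. We often use that unipotent groups are connected and that their orbits in affine varieties are closed \cite{Ros}.

\section{Geometric invariant theory for ordered gradings}\label{sec:git}

\subsection{Set-up and notation}

The \emph{level} of a non-zero vector $w\in\QQ^r$ is the index of its last non-zero entry, and $w$ is \emph{positive} if this entry is positive. The zero vector has level $0$. This orders $\QQ^r$ totally. A sum of positive vectors is positive, and its level is the largest of their levels.

\begin{ass}\label{ass:group}
Let $P=U\rtimes L$ be a connected linear algebraic group with unipotent radical $U$. Write $L=RT$, where $T$ is a central torus, $R$ is connected reductive and $R\cap T$ is finite. Fix 1-PSs $\lambda_1,\dots,\lambda_r$ forming a basis of the rational cocharacters of $T$, and identify a rational character $w$ with the vector of its pairings $w_i=\langle w,\lambda_i\rangle$. We assume that all weights of $T$ on $\fu=\Lie U$ are positive.
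\end{ass}

This is no restriction for a parabolic subgroup of a reductive group $G$. Take multiples of the fundamental coweights of the simple roots outside $L$, in any order, together with a basis of the 1-PSs of the centre of $G$. It also holds whenever a central 1-PS $\lambda$ of $L$ grades $U$, by taking $\lambda_r=\lambda$.

Let $V$ be a finite-dimensional $P$-module and let $X\subset\PP(V)$ be a closed invariant subvariety, with affine cone $\hX\subset V$ and $\cL=\cO_X(1)$. Let $\omega$ be the smallest $T$-weight of $V$. We write $V=\bigoplus_{w\ge0}V_w$, where $T$ acts on $V_w$ with weight $\omega+w$, and we call $w$ a weight of $v$ if $v_w\ne0$. The groups $\tL=\Gm\times L$ and $\tT=\Gm\times T$ act on $\hX$, with $\Gm$ acting by scalars. The 1-PS $\tilde\lambda_i(t)=(t^{-\omega_i},\lambda_i(t))$ acts on $V_w$ by $t^{w_i}$.

Let $V\lv i$ be the sum of the $V_w$ of level at most $i$, and let $p_i:V\to V\lv i$ be the projection. Let $U\lv i$ and $N_i$ be the subgroups of $U$ whose Lie algebras are the sums of the weight spaces of level at most $i$ and exactly $i$ respectively. They are normalised by $L$, and
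\[U\lv i=N_i\rtimes U\lv{i-1}.\]
The map $p_i$ is equivariant for the projection $P\to U\lv i\rtimes L$. On $V\lv i$ we have $p_{i-1}(v)=\lim_{t\to0}\tilde\lambda_i(t)v$. Hence
\[C_i:=\hX\cap V\lv i=p_i(\hX).\]
Put $Z=X\cap\PP(V_0)$ and $X_{\min}=\{[v]\in X:v_0\ne0\}$, and let $p([v])=[v_0]$. Let $\pi:Z^{ss}\to Z\git R$ be the reductive GIT quotient.

\begin{defn}
A point $[v]\in X_{\min}$ is \emph{non-split} if $uv$ has a weight of level $i$ for all $u\in U$ and $1\le i\le r$. For an open set $O\subset Z\git R$, let $X_O=p^{-1}\pi^{-1}(O)$ and let $X^{ns}_O$ be the set of non-split points of $X_O$. Thus $X^{ns}=X^{ns}_O$ for $O=Z^s/R$.
\end{defn}

Some $uv$ has no weight of level $i$ exactly when $p_i(v)\in U\lv iV\lv{i-1}=N_iV\lv{i-1}$. As $p_{i-1}$ is $N_i$-invariant, it follows that
\begin{equation}\label{eq:ns}
[v]\in X_{\min}\text{ is non-split}\iff p_i(v)\notin N_i\,p_{i-1}(v)\text{ for }1\le i\le r.
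\end{equation}

\subsection{The Hilbert--Mumford locus}

Rational characters of $T$ extend to rational characters of $P$ that are trivial on $H:=U\rtimes R$. Let $\cL_\chi$ be the twist of $\cL$ for which $V_w$ has weight $w-\chi$. The \emph{Hilbert--Mumford (semi)stable locus} is
\[X^{(s)s}(\chi):=\bigcap_{u\in U}u\,X^{L\text{-}(s)s}(\cL_\chi).\]
Since every 1-PS of $P$ is $U$-conjugate into $L$, this is the set defined by the Hilbert--Mumford inequalities for all 1-PSs of $P$.

We grade $A=\cO(\hX)$ by giving the coordinates on $V_w$ the degree $(1,w)\in\QQ^{1+r}$. The entries of a degree are indexed by $0,\dots,r$, and level and positivity are defined as before. An \emph{element of level $i$} of $A$ means a non-constant homogeneous element whose degree has level $i$. Such an element factors through $p_i$. It vanishes at any vector with no weight of level $i$.

We use the following description of torus quotients \cite[\S2]{King}. If a torus acts on an affine variety, a point is semistable for a character exactly when the character lies in the cone spanned by the degrees of the homogeneous generators that are non-zero at the point. It is stable exactly when the character lies in the interior of this cone. From now on $\eps$ is a small positive rational number and $\chi_\eps=(\eps,\dots,\eps^r)$.

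\begin{lemma}\label{lem:cone}
Let $S\subset\QQ^{1+r}$ be a finite set of positive vectors and let $\eps$ be sufficiently small. If $s^0,\dots,s^r\in S$ have levels $0,\dots,r$, then $(1,\chi_\eps)=\sum c_is^i$ with $0<c_i=O(\eps^i)$. If some level does not occur in $S$, then $(1,\chi_\eps)$ is not in the cone spanned by $S$.
\end{lemma}
\begin{proof}
Solving the triangular system gives $c_i=\eps^i/s^i_i+O(\eps^{i+1})$. Now suppose that $(1,\chi_\eps)=\sum_{s\in S} c_ss$ with $c_s\ge0$. Descending induction on $j$, using the $j$th entry, gives $c_s=O(\eps^j)$ for $s$ of level $j$, with constants depending only on $S$. If level $i$ is missing, the $i$th entry gives $\eps^i=O(\eps^{i+1})$, which is false for small $\eps$.
\end{proof}

\begin{prop}\label{prop:HM}
For sufficiently small $\eps$, the following statements hold.
\begin{enumerate}
\item We have $[v]\in X^{ss}(\chi_\eps)$ if and only if, for all $u\in U$ and $0\le i\le r$, some element of $A^R$ of level $i$ is non-zero at $uv$.
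\item We have $X^{ns}\subset X^s(\chi_\eps)\subset X^{ss}(\chi_\eps)\subset X^{ns}_{Z\git R}$. In particular these sets agree over $Z^s$.
\item For $x\in X^{ns}$, we have $\dim\stab_P(x)=\dim\stab_U(x)$.
\end{enumerate}
\end{prop}
\begin{proof}
For (i), apply Lemma \ref{lem:cone} to the degrees of a finite set of homogeneous generators of $A^R$. The last inclusion in (ii) follows.

Since $X^{ns}$ is $P$-invariant, for the first inclusion it suffices to show that each $[v]\in X^{ns}$ is stable for $DT$, where $D$ is a maximal torus of $R$. Write the weights of $v$ for $\Gm\times D\times T$ as $(1,\eta,w)$. We need $(1,0,\chi_\eps)$ to be interior to the cone they span. As $[v_0]$ is $R$-stable, those with $w=0$ span a cone containing a neighbourhood of $(1,0,0)$ in the subspace $\{w=0\}$. Choose weights $s^1,\dots,s^r$ whose $w$-parts have levels $1,\dots,r$. By Lemma \ref{lem:cone}, there are $0<c_i=O(\eps)$ such that $(1,0,\chi_\eps)-\sum c_is^i$ lies in $\{w=0\}$. This vector tends to $(1,0,0)$ as $\eps\to0$, which proves the claim. Only finitely many sets of weights occur, so $\eps$ can be chosen independently of $v$.

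For (iii), the group $\stab_P(x)^\circ$ has no non-trivial 1-PS by (ii), so it is unipotent. Its image in $L$ fixes $p(x)\in Z^s$, so lies in $T$, and is therefore trivial.
\end{proof}

\subsection{Slices and normal forms}

Let a unipotent group $N$ act on a variety $\Omega$. A \emph{slice} is a closed subvariety $\Sigma$ which meets each orbit exactly once, and such that locally on $\Omega$ there is a morphism $\gamma$ to $N$ with $\gamma(x)x\in\Sigma$. The maps $x\mapsto\gamma(x)x$ glue to a retraction $\nu:\Omega\to\Sigma$. This is a geometric quotient, since its fibres are the orbits and it has a section. If a group normalising $N$ acts on $\Omega$ and preserves $\Sigma$, then $\nu$ is equivariant for it. Slices restrict to invariant locally closed subvarieties.

Suppose that $N$ acts linearly on $W=W_0\oplus\dots\oplus W_m$, and that $\fn=\Lie N$ maps $W_j$ into $W_{>j}$. For $v\in W$ put
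\[I_j(v):=\{(\xi v)_j:\xi\in\fn,\ \xi v\in W_{\ge j}\}\subset W_j,\qquad I(v):=\bigoplus_jI_j(v).\]
Thus $I(v)$ is the associated graded space of $\fn v$, and $\dim I(v)=\dim Nv$. It is constant on $Nv$, because $\fn(nv)=n(\fn v)$ and $N$ acts trivially on the associated graded space of $W$. A \emph{projector for $v$} is a graded idempotent $e\in\End(W)$ with image $I(v)$.

The next lemma is a form of the classical cross-section construction for unipotent representations due to Chevalley, Rosenlicht and Puk\'anszky; see \cite[\S3.1]{CG} and also \cite{GP}.

\begin{lemma}\label{lem:nf}
Let $e$ be a projector for $v$.
\begin{enumerate}
\item The orbit $Nv$ meets $\ker e$ in a single point $\nu(v,e)$, which we call a \emph{normal form} of $v$.
\item If $ev\in W_{>j}$, then $\nu(v,e)-v\in W_{>j}$.
\item If $v$ and $e$ depend algebraically on a point of a variety $S$, then locally on $S$ there is a morphism $\gamma$ to $N$ with $\nu(v,e)=\gamma v$.
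\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $ev\in W_{\ge j}$. Choose $\xi\in\fn$ with $\xi v\in W_{\ge j}$ and $(\xi v)_j=-ev_j$. Then $\exp(\xi)v\equiv v-ev_j$ modulo $W_{>j}$, so $e\exp(\xi)v\in W_{>j}$. Repeating this step gives a point of $Nv\cap\ker e$ that satisfies (ii).

For uniqueness, suppose that $v$ and $\exp(\xi)v$ are distinct points of $\ker e$. Then $\xi v\ne0$, and its lowest non-zero component is also that of $\exp(\xi)v-v$. This component lies in $I(v)\cap\ker e=0$, a contradiction.

In (iii), the rank of $e$ on each $W_j$ is locally constant. As $S$ is reduced, the spaces $\{\xi:\xi v\in W_{\ge j}\}$ form a vector bundle, which surjects onto the bundle formed by the $I_j(v)$. So at each step $\xi$ can be chosen locally to be a morphism.
\end{proof}

\section{The existence criterion: Proof of Theorem \ref{main1}}\label{sec:proof1}

We prove a relative statement that also covers strictly semistable points. Fix an open set $O\subset Z\git R$, and write $X_O^{(s)s}=X_O\cap X^{(s)s}(\chi_\eps)$.

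\begin{thm}\label{thm:good}
Suppose that $\dim\stab_U$ is locally constant on $X^{ns}_O$, and let $\eps$ be sufficiently small. Then $X^{ss}_O$ is locally closed and has a good $P$-quotient $Q$ which is projective over $O$. It restricts to a geometric quotient of the open subset $X^s_O$.

If $X^{ns}_O$ is dense in $X$, then $X_O^{ss}$ is open. If in addition $O=Z\git R$, then the ring of $P$-invariant sections of powers of $\cL_{\chi_\eps}$ is finitely generated, with projective spectrum $Q$.
\end{thm}

By Proposition \ref{prop:HM}(ii), we may replace $X$ by the closure of $X^{ns}_O$, and $O$ by its intersection with the new $Z\git R$, which is closed in the old one. So, until Theorem \ref{thm:good} is proved, \emph{we assume that $X^{ns}_O$ is dense in $X$ and that $\dim\stab_U$ is locally constant on it.}

\subsection{From stable points to their limits}

The following lemma says that no orbit of a unipotent group is isolated among the orbits of at most its dimension. For fixed points of the additive group it goes back to Bia{\l}ynicki-Birula \cite{BB}.

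\begin{lemma}\label{lem:key}
Let a unipotent group $G$ act on an irreducible affine variety $F$, and let $y\in F$ satisfy $Gy\ne F$. Then there is $v\in F\setminus Gy$ with $\dim Gv\le\dim Gy$.
\end{lemma}
\begin{proof}
Let $F'$ be minimal among the irreducible closed invariant subsets strictly containing the closed orbit $Gy$. The ideal of $Gy$ in $\cO(F')$ is a non-zero rational $G$-module, so it contains a non-zero invariant $f$. An irreducible component of $\{f=0\}$ containing $Gy$ is invariant and has codimension one in $F'$. By minimality it equals $Gy$. Hence $\dim F'=\dim Gy+1$. Every other orbit in $F'$ is a proper closed subset, so it has dimension at most $\dim Gy$.
\end{proof}

Let $S_0\subset C_0\setminus\{0\}$ be the cone over $\pi^{-1}(O)$, and define
\[S_i:=\{v\in C_i: p_{i-1}(v)\in S_{i-1}\text{ and }v\notin N_i\,p_{i-1}(v)\}.\]
By \eqref{eq:ns}, $S_r$ is the cone over $X^{ns}_O$.

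\begin{prop}\label{prop:limits}
For $1\le i\le r$, the following statements hold.
\begin{enumerate}
\item We have $p_{i-1}(S_i)=S_{i-1}$.
\item The function $y\mapsto\dim N_iy$ is locally constant on $S_{i-1}$.
\item Let $v\in C_i$ with $y=p_{i-1}(v)\in S_{i-1}$. Then $\dim N_iv=\dim N_iy$, and the points of $U\lv iv$ lying over $y$ form the single orbit $N_iv$.
\end{enumerate}
\end{prop}
\begin{proof}
The irreducible components of $X$ are $P$-invariant and inherit our assumptions. The statements for $X$ follow from those for its components, since a function that is constant on each member of a finite closed cover is locally constant. So let $X$ be irreducible. Then each $C_i$ is irreducible.

We use descending induction on $i$. The inductive hypothesis is that $S_i$ is dense in $C_i$ and that $\dim\stab_{U\lv i}$ takes a constant value $c$ on $S_i$. This holds for $i=r$, because a dense subset of an irreducible space is connected. By density, $c$ is the minimum of $\dim\stab_{U\lv i}$ on $C_i$. For $y\in C_{i-1}$, let $F_y$ be the fibre of $p_{i-1}:C_i\to C_{i-1}$ over $y$.

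\emph{Step 1: $F_y\ne N_iy$ for every $y\in C_{i-1}$.} Each irreducible component of $F_y$ is invariant under $N_i$ and under $\tilde\lambda_i$, which contracts $F_y$ to $y$. So each component contains the closed orbit $N_iy$. Hence $F_y\ne N_iy$ if and only if $\dim_yF_y>\dim N_iy$. The left side is upper semicontinuous in $y$ and the right side is lower semicontinuous, so this inequality defines a closed subset of $C_{i-1}$. That subset contains the dense set $p_{i-1}(S_i)$, so it is all of $C_{i-1}$. This proves (i), and shows that $S_{i-1}$ is dense.

\emph{Step 2: for $y\in S_{i-1}$, we have $\dim\stab_{U\lv i}=c$ on all of $F_y$.} The subgroup of $U\lv i$ preserving $F_y$ is
\[G=N_i\rtimes\stab_{U\lv{i-1}}(y).\]
It contains the stabiliser of every point of $F_y$, and $Gy=N_iy$. By Step 1, we can apply Lemma \ref{lem:key} to a component of $F_y$. We get $v\in F_y\setminus N_iy$ with $\dim\stab_G(y)\le\dim\stab_G(v)$. But $v\in S_i$, so $\dim\stab_G(v)=c$. Any $v'\in F_y$ flows to $y$ under $\tilde\lambda_i$, which normalises $G$. Therefore
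\[c\le\dim\stab_G(v')\le\dim\stab_G(y)\le c.\]

\emph{Step 3: proof of \textup{(ii)} and of the next inductive hypothesis.} For $y\in C_{i-1}$, applying $p_{i-1}$ shows that
\[\stab_{U\lv i}(y)=\stab_{N_i}(y)\rtimes\stab_{U\lv{i-1}}(y).\]
Let $a$ and $b$ be the minimal dimensions of the two factors on $C_{i-1}$. They are attained at a common point, so $a+b\ge c$. On $S_{i-1}$ the two dimensions add up to $c$ by Step 2. So they equal $a$ and $b$ there.

\emph{Step 4: proof of \textup{(iii)}.} The points of $U\lv iv$ over $y$ form the orbit $Gv$. By semicontinuity and Step 2,
\[\dim N_iy\le\dim N_iv\le\dim Gv=\dim Gy=\dim N_iy.\]
So all these dimensions agree. As $N_iv$ is closed and $Gv$ is irreducible, $N_iv=Gv$.
\end{proof}

\subsection{Constructing slices in stages}

Let $B=A^H$, and let $B\lv i$ be the subalgebra spanned by $1$ and the elements of level at most $i$. Pulling back along $p_i$ identifies $B\lv i$ with the $(U\lv i\rtimes R)$-invariants in $\cO(C_i)$. In particular, $Z\git R=\Proj B\lv0$.

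\begin{defn}
For $1\le i\le r+1$, a \emph{chain of length $i$} is a product $f=f_0\cdots f_{i-1}$, where $f_j\in B$ has level $j$ and the non-vanishing locus of $f_0$ in $Z\git R$ lies in $O$. A chain of length $r+1$ is \emph{full}. We write $C_{j,f}$, $\hX_f$ and $X_f$ for the non-vanishing loci of $f$.
\end{defn}

If $p_j(v)\in N_jp_{j-1}(v)$, then $f_j(v)=f_j(p_{j-1}(v))=0$. So $C_{i-1,f}\subset S_{i-1}$ for a chain $f$ of length $i$.

\begin{prop}\label{prop:slice}
If $f$ is a chain of length $i\le r$, then the action of $U\lv i$ on $C_{i,f}$ has an $\tL$-invariant slice $\Sigma_f$.
\end{prop}
\begin{proof}
We use induction on $i$. There is an $\tL$-invariant slice $\Sigma'$ for $U\lv{i-1}$ on $C_{i-1,f}$. Indeed, for $i=1$ the group is trivial, and otherwise we restrict the slice given by the chain $f_0\cdots f_{i-2}$.

Put $\fn_i=\Lie N_i$. By Proposition \ref{prop:limits}(ii), the spaces $\fn_iy\subset V\lv i$ form an $\tL$-equivariant subbundle of a trivial bundle on $C_{i-1,f}$. This variety is affine and $\tL$ is reductive. So there is an $\tL$-equivariant family of idempotents $e(y)$ with images $\fn_iy$.

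Grade $V\lv i$ by the weights of $\tilde\lambda_i$. Then $\fn_i$ raises degrees, and $e(y)$ is graded because $\tilde\lambda_i$ fixes $y$. Let $v\in C_{i,f}$. Its component of degree zero is $y=p_{i-1}(v)$. For homogeneous $\xi\in\fn_i$, the vector $\xi v$ is $\xi y$ plus terms of degree greater than that of $\xi$. Thus $\fn_iy\subset I(v)$, where $I(v)$ is formed for the group $N_i$. By Proposition \ref{prop:limits}(iii) the dimensions agree, so $e(y)$ is a projector for $v$. Define
\[\Sigma_f:=\{v\in C_{i,f}: p_{i-1}(v)\in\Sigma'\text{ and }e(p_{i-1}(v))\,v=0\}.\]
This set is closed and $\tL$-invariant. The points of a $U\lv i$-orbit that lie over $\Sigma'$ all lie over one point of $\Sigma'$. They form one $N_i$-orbit by Proposition \ref{prop:limits}(iii), so exactly one of them is in $\Sigma_f$ by Lemma \ref{lem:nf}(i). Locally, we reach this point by applying a morphism to $U\lv{i-1}$ that moves $p_{i-1}(v)$ into $\Sigma'$, followed by the morphism to $N_i$ given by Lemma \ref{lem:nf}(iii).
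\end{proof}

By restriction, a full chain $f$ also gives a slice $\Sigma_f\subset\hX_f$. To treat this case together with the others, put $C_{r+1}=\hX$ and $B\lv{r+1}=B$. For any chain $f$ of length $i$ we then have
\begin{equation}\label{eq:inv}
B\lv i_f=\cO(C_{i,f})^{U\lv i\rtimes R}=\cO(\Sigma_f)^R .
\end{equation}
Since $R$ is reductive, this algebra is finitely generated, and every point of its spectrum is given by evaluation at a point of $C_{i,f}$.

\begin{lemma}\label{lem:cover}
The set $X^{ss}_O$ is the union of the $X_f$ over all full chains $f$. In particular it is open.
\end{lemma}
\begin{proof}
Each $X_f$ lies in $X_O^{ss}$ by Proposition \ref{prop:HM}(i). Conversely, let $[v]\in X^{ss}_O$. As $O$ is open, some chain of length $1$ is non-zero at $v$. Suppose that $f$ is a chain of length $i\le r$ with $f(v)\ne0$, and let $\nu$ be the retraction onto $\Sigma_f$. Write $\nu(p_i(v))=p_i(uv)$ with $u\in U\lv i$. By Proposition \ref{prop:HM}(i), there is $g\in A^R$ of level $i$ with $g(uv)\ne0$. For large $n$, the function
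\[f_i:=f^n\cdot(g\circ\nu\circ p_i),\]
extended by zero outside $\hX_f$, is regular on $\hX$. It is $H$-invariant and homogeneous of degree $n\deg f+\deg g$, which has level $i$. Since $f_i(v)=f(v)^ng(uv)\ne0$, the product $ff_i$ is a chain of length $i+1$ that is non-zero at $v$.
\end{proof}

\subsection{The quotient and its projectivity}

\begin{proof}[Proof of Theorem \ref{thm:good}]
For $1\le i\le r+1$, choose a finite set $\cC_i$ of chains of length $i$ whose common zero set in $\hX$ is that of all chains of length $i$. By \eqref{eq:inv}, there is a finitely generated graded subalgebra $B'\subset B$ which contains $B\lv0$ and the factors of the chosen chains, and which satisfies
\[B'\lv i_f=B\lv i_f\quad\text{for all $i$ and all }f\in\cC_i,\qquad\text{where }B'\lv i:=B'\cap B\lv i.\]
Take $\eps$ so small that Lemma \ref{lem:cone} applies to the degrees of these factors and of a set of homogeneous generators of $B'$.

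Consider $\tT$ acting on $\Spec B'$, with the character $(1,\chi_\eps)$. By Lemma \ref{lem:cone}, the semistable and stable loci both equal the set $\Omega$ of points at which some element of each level $0,\dots,r$ is non-zero. The only elements of $B'$ of degree zero are the constants. So $\Omega$ has a projective geometric quotient $\Omega/\tT$, and this maps to $\Proj B\lv0=Z\git R$. Let $\Omega_O\subset\Omega$ and $Q\subset\Omega/\tT$ be the preimages of $O$. Then $Q$ is projective over $O$.

We claim that
\begin{equation}\label{eq:cover}
\Omega_O=\bigcup_{f\in\cC_{r+1}}\Spec B'_f.
\end{equation}
The right side is clearly contained in the left. Given $b\in\Omega_O$, we show by induction on $i$ that some $f\in\cC_i$ is non-zero at $b$. For $i=1$ this holds because $b$ lies over $O$. Suppose that $f\in\cC_i$ and $f(b)\ne0$, where $i\le r$. By \eqref{eq:inv} and the choice of $B'$, there is $v\in C_{i,f}$ such that $h(b)=h(v)$ for all $h\in B'\lv i$. Choose $g\in B'$ of level $i$ with $g(b)\ne0$. Then $fg$ is a chain of length $i+1$ that is non-zero at $v$, so some $f'\in\cC_{i+1}$ is non-zero at $v$. As $f'\in B'\lv i$, we get $f'(b)\ne0$. This proves \eqref{eq:cover}.

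By Lemma \ref{lem:cover} and \eqref{eq:cover}, the map $\hX\to\Spec B'$ induces a morphism $q:X^{ss}_O\to Q$. The affine open sets $\Spec(B'_f)^{\tT}=\Sigma_f\git\tL$, for $f\in\cC_{r+1}$, cover $Q$ and have preimages $X_f$. On the cone over $X_f$, the map $q$ is the composite
\[\hX_f\xrightarrow{\ \nu\ }\Sigma_f\longrightarrow\Sigma_f\git\tL\]
of an affine geometric $U$-quotient and a good $\tL$-quotient. Hence $q$ is a good $P$-quotient.

By Lemma \ref{lem:cone}, some monomial $\sigma_f$ in the factors of $f$, with all exponents positive, has degree a multiple of $(1,\chi_\eps)$. So $X_f$ is the non-vanishing locus of an invariant section. Hence $[v]\in X_f$ is $L$-stable exactly when the orbit map $\tL\to\hX_f$ of $v$ is proper. If $\nu(v)$ has this property, then so does every point of $Uv=\nu^{-1}(\nu(v))$, because $\nu$ is equivariant. The converse holds since $\nu(v)\in Uv$. So the cone over $X^s_O\cap X_f$ is the preimage of the $\tL$-stable locus of the affine variety $\Sigma_f$. It follows that $X^s_O$ is open and that $q$ restricts to a geometric quotient of it.

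Finally, let $O=Z\git R$. Let $J=\bigoplus_mJ_m$, where $J_m$ is the part of $B$ of degree $m(1,\chi_\eps)$, and $m$ runs over the non-negative multiples of an integer that makes the twist integral. The algebra $J'=J\cap B'$ is finitely generated and $Q=\Proj J'$. The sections $\sigma_f$ have no common zero on $Q$, and $J_{\sigma_f}=J'_{\sigma_f}$. This gives maps $J'_m\subset J_m\to H^0(Q,\cO_Q(m))$. The second is injective for $m>0$, since elements of $J_m$ vanish outside $X^{ss}(\chi_\eps)$. The composite is bijective for large $m$. So, for large $m$,
\[J'_m=J_m=H^0(X,\cL_{\chi_\eps}^{\otimes m})^P.\]
The ring of invariant sections is therefore finitely generated, with projective spectrum $Q$.
\end{proof}

We now drop the standing assumption of this section.

\begin{proof}[Proof of Theorem \ref{main1}]
For $O=Z^s/R$ we have $X_O^{ss}=X^s_O=X^{ns}$ by Proposition \ref{prop:HM}(ii). So (a) implies (c) by Theorem \ref{thm:good}, and (c) trivially implies (b). Assume (b). The function $x\mapsto\dim Px$ on $X^{ns}$ is lower semicontinuous. It is also upper semicontinuous, being the fibre dimension of the quotient map. So it is locally constant, and (a) follows from Proposition \ref{prop:HM}(iii).

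Suppose that these conditions hold and that $X^{ns}$ is dense. Then it is open by Theorem \ref{thm:good}. By Proposition \ref{prop:limits}(i), $X^{ns}/P$ surjects onto $Z^s/R$, which is dense in $Z\git R$. If $X^{ns}/P$ is projective, then $Z^s/R=Z\git R$, and so $Z^s=Z^{ss}$. The converse and the statement about invariants are contained in Theorem \ref{thm:good}.
\end{proof}

\section{Quotients without stabiliser assumptions: Proof of Theorem \ref{main2}}\label{sec:proof2}

Greuel and Pfister \cite{GP} showed that rank conditions like those below give strata with geometric quotients by a unipotent group. To continue with $L$, we need a model of the $U$-quotient on which stability can be computed. We get one by recording all the normal forms of a point at once.

We apply Lemma \ref{lem:nf} to $U$ acting on $V=\bigoplus V_w$, with the weights in increasing order. Note that $I_0(v)=0$, and that $\nu(gv,geg^{-1})=g\,\nu(v,e)$ for $g\in\tL$.

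\begin{defn}\label{def:type}
For $x=[v]\in X_{\min}$, put $d_w(x)=\dim I_w(v)$. Thus $\sum_{w'\le w}d_{w'}(x)$ is the rank of the map $\fu\to V/V_{>w}$, $\xi\mapsto\xi v$. Let $\Cone(x)\subset\QQ^r$ be the convex cone spanned by the weights of the normal forms $\nu(v,e)$, for all projectors $e$ for $v$; a single general $e$ gives the same cone. The \emph{type} of $x$ is the pair $\delta=(d,M)$, where $d=(d_w(x))_w$ and $M$ is the linear span of $\Cone(x)$.
\end{defn}

\subsection{The quotient by the unipotent radical}

Fix $d$. The set $X_d\subset X_{\min}$ of points with these ranks is locally closed and $P$-invariant. Since the ranks are constant on it, we have a $U$-invariant and $L$-equivariant morphism
\[I:X_d\to\Gr:=\prod_w\Gr(d_w,V_w).\]
Let $\Pi\to\Gr$ be the bundle whose fibre over $I$ is the space of graded idempotents with image $I$. This fibre is an affine space under $\bigoplus_w\Hom(V_w/I_w,I_w)$. The polynomial functions of degree at most $n$ on the fibres form an $L$-equivariant vector bundle $\cP_n$ on $\Gr$. The torus $T$ acts trivially on $\Gr$, $\Pi$ and $\cP_n$. On $Z\times\Gr$, consider the vector bundle
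\[E=\bigoplus_{w>0}E_w,\qquad E_w:=\mathcal{H}om\big(\cO_Z(-1),\ \cP_n\otimes V_w\big).\]
Then $T$ acts on $E_w$ with weight $w$.

By Lemma \ref{lem:nf}(iii), $\nu(v,e)$ is a morphism in $(v,e)$. As $X_d$ is quasi-compact, its degree in $e$ is bounded. So for large $n$ we get a $U$-invariant and $L$-equivariant morphism
\[\Phi:X_d\to E,\qquad \Phi([v])=\big([v_0],\ I(v),\ v_0\mapsto\nu(v,-)-v_0\big).\]
The weights of $\Phi(x)$ span $\Cone(x)$. Increasing $n$ only composes $\Phi$ with the inclusion of a subbundle.

\begin{lemma}\label{lem:phi}
Let $X'\subset X_d$ be locally closed and $U$-invariant. Then $\Phi(X')$ is locally closed in $E$, and $\Phi:X'\to\Phi(X')$ is a geometric $U$-quotient.
\end{lemma}
\begin{proof}
The statement is local on $\Gr$. So fix a graded subspace $K\subset V$ and restrict everything to the open set of $\Gr$ where $V=I\oplus K$. Let $e_K(I)$ be the idempotent with image $I$ and kernel $K$. By Lemma \ref{lem:nf}, $\Sigma=X'\cap\PP(K)$ is a slice, and $\Phi$ factors through the retraction onto $\Sigma$. Consider the morphism
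\[E\to\PP(V),\qquad([v_0],I,\phi)\mapsto[\,v_0+\phi(v_0)(e_K(I))\,].\]
Its composite with $\Phi|_\Sigma$ is the inclusion of $\Sigma$, which is an immersion. Hence $\Phi|_\Sigma$ is an immersion.
\end{proof}

\subsection{The quotient by the Levi subgroup}

We use the following fact about an equivariant morphism $\overline Y\to Z$ of projective $R$-varieties with ample linearisations. After adding a large multiple of the linearisation of $Z$ to that of $\overline Y$, all points over $Z^s$ are stable and all semistable points lie over $Z^{ss}$. See \cite[Proposition 2.18]{MFK} and \cite[Theorem 2.1]{Rei}.

\begin{proof}[Proof of Theorem \ref{main2}]
There are finitely many types, as $V$ has finitely many weights. For $\delta=(d,M)$, let $E_M=\bigoplus_{w\in M}E_w$. The set $X_\delta$ is the preimage under $\Phi$ of the open subset of $E_M$ where the weights span $M$. So it is locally closed and $P$-invariant. We may assume that $\chi\in M$, since otherwise $X_\delta(\chi)$ is empty.

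Let $Y$ be the closure of $\Phi(X_\delta)$ in $E_M$. It is affine over $Z\times\Gr$, and $T$ acts on its fibres through a quotient torus whose rational characters form $M$. Let $Y^s\subset Y$ be the open stable locus for this torus and the character $\chi$. It consists of the points whose weights span a cone containing $\chi$ in its interior relative to $M$. Its geometric quotient $Y^s/T$ is open in
\[\overline Y:=\Proj_{Z\times\Gr}\bigoplus_{m\ge0}(\cO_Y)_{m\chi}.\]
All weights of $E_M$ are positive, so every $T$-invariant function on $Y$ comes locally from $Z\times\Gr$. Hence $\overline Y$ is projective over $Z\times\Gr$. It has an action of $R$ with an ample linearisation, and an equivariant morphism to $Z$.

By the fact recalled above, the part of $\overline Y$ over $Z^s$ has a geometric $R$-quotient, which is open in the projective variety $\overline Y\git R$. Now $X_\delta(\chi)$ is the preimage under $\Phi$ of the set of points of $\Phi(X_\delta)\cap Y^s$ lying over $Z^s$, and this is an $L$-invariant open subset of $Y$. We compose the geometric quotients by $U$ (Lemma \ref{lem:phi}), $T$ and $R$. This gives a geometric $P$-quotient of $X_\delta(\chi)$ which is open in $\overline Y\git R$. Its closure is the required completion. The part of the completion over $Z^s/R$ depends neither on $n$ nor on the linearisation of $\overline Y$.

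For (i), if $x\in X^s(\chi)$, then every normal form of $x$ is $T$-stable. So $\chi$ is interior to the convex hull of its weights, and this hull lies in $\Cone(x)$. For (iii), take any $\chi$ in the relative interior of $\Cone(x)$.

For (ii), apply Lemma \ref{lem:cone} to $(1,0)$ and the vectors $(0,w)$, where $w$ runs over the non-zero weights of the normal forms of $x=[v]$. If $x$ is non-split, all levels occur, so $\chi_\eps$ is interior to $\Cone(x)$. Otherwise we may move $v$ in its $U$-orbit so that it has no weight of some level $i\ge1$. Write $\nu(v,e)=uv$, and let $u'$ be the image of $u$ in $U\lv{i-1}$. Then
\[p_i(u'v)=u'p_i(v)=u'p_{i-1}(v)=p_{i-1}(uv)\in\ker e.\]
Lemma \ref{lem:nf}(ii), applied to $u'v$, gives $p_i(\nu(v,e))=p_i(u'v)\in V\lv{i-1}$. So no normal form has a weight of level $i$, and $\chi_\eps\notin\Cone(x)$.
\end{proof}

\section{Comparison with Quotienting-in-Stages, and examples}\label{sec:compare}

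\subsection{Recovering the theorem of Hoskins and Jackson}

Let $P=P(\lambda)<\SL_N$ have $r+1$ blocks, and suppose that $\hX$ spans $V$. We take $\lambda_i$ to be an integral multiple of the 1-PS $\lambda^{[i]}$ of \cite[\S4.2]{HJ}, which separates the first $i$ blocks from the rest. As there, $U^{[i]}<U$ is the unipotent radical of $P(\lambda_i)$, the map $p_{[i]}$ is the retraction onto the minimal weight space $Z^{[i]}_{\min}$ of $\lambda_i$, and $p_{[r+1]}$ is the identity. We need only the following parts of (QiS).
\begin{enumerate}[label=(Q\arabic*)]
\item The minimal weight space $Z_{\min}$ of $\lambda$ lies in every $Z^{[i]}_{\min}$.
\item For $i<j<r$, if $p_{[j+1]}(x)\in Z^{[i]}_{\min}$, then $p_{[j]}(x)\in Z^{[i]}_{\min}$.
\end{enumerate}

\begin{prop}\label{prop:compare}
Assume \textup{(Q1)} and \textup{(Q2)}.
\begin{enumerate}
\item We have $Z=Z_{\min}$ and
\[X^{ns}=\{x\in p^{-1}(Z^s):p_{[i+1]}(x)\notin U^{[i]}Z^{[i]}_{\min}\text{ for }1\le i\le r\}.\]
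\item Let $X$ be irreducible. Let $X^\circ\subset X_{\min}$ be the open set of points $x$ such that, for all $i$, the dimension of $\stab_{U^{[i]}}(p(x))$ is the least that occurs on $X$. Then $\dim\stab_U$ is constant on $X^\circ$, and $X^\circ\cap X^{ns}$ is an open subset of $X_\delta(\chi_\eps)$ for the generic type $\delta$.
\end{enumerate}
\end{prop}
\begin{proof}
By (Q1), the only weight on $Z_{\min}$ is one that minimises every $\lambda_i$. This weight is $\omega$, so $Z=Z_{\min}$ and every weight $w$ of $V$ has non-negative entries. The map $p_{[j]}$ deletes the components with $w_j>0$, and $p_i=p_{[i+1]}\cdots p_{[r]}$.

If $u\,p_{[i+1]}(x)\in Z^{[i]}_{\min}$ for some $u\in U$, then $p_i(ux)=p_i(u\,p_{[i+1]}(x))$ has no weight of level $i$, so $x$ is not non-split. Conversely, suppose that $nx$ has no weight of level $i$ for some $n\in N_i$, as in \eqref{eq:ns}. Then $p_{[i+1]}\cdots p_{[r]}(nx)\in Z^{[i]}_{\min}$. Apply (Q2) to the points $p_{[i+1]}\cdots p_{[j]}(nx)$ for $j=r-1,\dots,i+1$ in turn. This gives $p_{[i+1]}(nx)\in Z^{[i]}_{\min}$. As $n$ lies in $U^{[i]}$ and commutes with $p_{[i+1]}$, we obtain (i).

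For (ii), let $x=[v]\in X^\circ$ and $z=p(x)$, and denote stabilisers in Lie algebras by subscripts. The limit of $\mathrm{Ad}(\lambda(t))\fu^{[i]}_x$ in the Grassmannian as $t\to0$ lies in $\fu^{[i]}_z$, and equals it by minimality. So the limit of $\mathrm{Ad}(\lambda(t))\fu_x$ lies between $\sum_i\fu_z^{[i]}$ and $\fu_z$. These two spaces agree, because $\fu_z$ is $T$-invariant and each weight space of $\fu$ lies in some $\fu^{[i]}$. Hence $\dim\fu v=\dim\fu v_0$, and the inclusion $\fu v_0\subset I(v)$ is an equality.

Thus $d_w(x)$ is the rank of the map $\xi\mapsto\xi v_0$ on the $w$-weight space of $\fu$. These ranks are lower semicontinuous, and for each $i$ their sum over the weights of $\fu^{[i]}$ is constant on $X^\circ$. So each $d_w$ is constant on $X^\circ$, and so is $\dim\stab_U$. Non-split points have $M=\QQ^r$, which is an open condition on $X_d$. Hence the non-split points of $X^\circ$ have the generic type, and Theorem \ref{main2}(ii) completes the proof.
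\end{proof}

Under (QiS) and (U), we have $Z^s=Z^{ss}$ and $p^{-1}(Z^s)\subset X^\circ$, and $X^{ns}$ is the non-empty set $X^{P-qs}$ of \cite{HJ}. So Theorem \ref{main1} gives the projective half of \cite[Theorem 1.2]{HJ} for varieties. Theorem \ref{main2} gives the quasi-projective half for the set $X^\circ\cap X^{ns}$. The definition of $X^{P-qs}$ in \cite[\S4.2]{HJ} imposes the stabiliser conditions at the points $p_{[i]}(x)$, whereas the argument in \cite[\S5.3]{HJ} uses them at $p(x)$. The next example shows that the difference matters.

\subsection{Examples}

In the first three examples, $P$ is the upper triangular Borel subgroup of $\SL_3$, with simple roots $\alpha_1$ and $\alpha_2$. Thus $R$ is trivial and $Z^s=Z$. We take $X=\PP(V)$ unless we say otherwise.

\begin{ex}\label{ex:literal}
Let $V$ have components $z_0,z$ of weight $0$, components $a_i,b_i$ of weight $\alpha_i$ for $i=1,2$, and a component $c$ of weight $\alpha_1+\alpha_2$. Let $u\in U$ act through $(s,t)=(u_{12},u_{23})$ by
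\[b_1\mapsto b_1+sz,\qquad b_2\mapsto b_2+tz,\qquad c\mapsto c+sa_2+ta_1,\]
fixing the other components. Consider the invariant open set $\{z_0a_1a_2\ne0\}$. Its points $x$ are non-split, and the stabiliser of $p_{[i]}(x)$ in $U^{[i]}$ is the centre of $U$, which acts trivially. So this set lies in $X^{P-qs}$ as defined in \cite{HJ}. Condition (QiS) holds, and any point of $Z$ with $z\ne0$ shows that (WUU) holds. But on this irreducible set $\dim\stab_U$ equals $1$ for $z\ne0$ and $2$ for $z=0$. By the argument that (b) implies (a) in Theorem \ref{main1}, $X^{P-qs}$ has no geometric quotient.
\end{ex}

\begin{ex}\label{ex:new}
Let $P$ act by simultaneous conjugation on the space $V$ of pairs of matrices $(cE_{11}+a,\,b)$, where $c\in k$ and $a,b$ are strictly upper triangular. Then $Z$ is the single point $[(E_{11},0)]$, whose $U$-stabiliser is one-dimensional. On $X_{\min}=\{c=1\}$, the group $N_1$ translates $a_{12}$ and fixes $b_{12}$. When $b_{12}\ne0$, the $N_2$-orbit of $p_1(v)$ is two-dimensional and consists of all translates in the entries $a_{13}$ and $b_{13}$. Hence
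\[X^{ns}=\{c\ne0,\ b_{12}\ne0,\ (a_{23},b_{23})\ne(0,0)\},\]
and $U$ acts freely on it. Theorem \ref{main1} gives the projective quotient $[a_{23}:b_{23}]:X^{ns}\to\PP^1$. Here (WUU) fails, and so do the stabiliser hypotheses of \cite{HHJ,CM}.
\end{ex}

\begin{ex}\label{ex:chamber}
Let $V=k\oplus k[y]_{\le4}$. The first summand is trivial, $y^{4-j}$ has weight $\alpha_2+j\alpha_1$, and $U$ acts by $y\mapsto y+u_{12}$. Take $\chi=\eps(\alpha_2+\frac52\alpha_1)$ with $0<\eps<1$. Then
\[X^{ss}(\chi)=X^s(\chi)=\{[1:g]:\deg g\ge2\text{ and $g$ has no multiple root}\},\]
and all these points have the same $U$-stabiliser. This set is dense. It is not open, because $(y^2-1)(1-ty)^2\to y^2-1$ as $t\to0$. So it is not locally closed, and Theorem \ref{main1} does not extend to arbitrary small characters.
\end{ex}

In the last two examples, $P$ is the Borel subgroup of $\SL_2$, with positive root $\alpha$.

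\begin{ex}\label{ex:nonsep}
Let $V=k\oplus k\oplus k[y]_{\le3}$. The first two summands have weights $0$ and $\alpha$, the vector $y^{3-j}$ has weight $(j+1)\alpha$, and $U$ acts by translating $y$. The points $[1:1:g]$ with $g$ non-constant are non-split and have trivial $U$-stabiliser. Translating $t^2y^3-y$ by $1/t$ gives $t^2y^3+3ty^2+2y$. The limits $[1:1:-y]$ and $[1:1:2y]$ as $t\to0$ lie in different $P$-orbits. So the part of $X^{ns}$ on which $U$ acts freely has no separated geometric quotient.
\end{ex}

\begin{ex}\label{ex:nonred}
Consider the non-reduced scheme $\{z^2=0\}\subset\PP^3$, where the components $z_0,z,a,b$ have weights $0,0,\alpha,\alpha$ and $U$ acts by $b\mapsto b+sz$. Every point is fixed by $U$, and the non-split orbits are classified by $[a:b]$. But no non-constant function of $b/a$ lifts to an invariant function on an open subscheme, so there is no geometric quotient. Thus conditions on the dimensions of stabilisers can only suffice for reduced schemes. Conditions on Fitting ideals are used in their place in \cite{Qiao}.
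\end{ex}

\section{Two applications}\label{sec:app}

When $r=1$ we have $X^{ns}=p^{-1}(Z^s)\setminus UZ^s$, which is the stable locus in the $\widehat U$-theorem and in \cite[Theorem 1.1]{HJ}. The stabiliser hypothesis of these theorems is forced by their conclusion.

\begin{cor}
Let $r=1$, and suppose that $p^{-1}(Z^s)\setminus UZ^s$ is dense in $X$. It is open and has a geometric $P$-quotient if and only if $\dim\stab_U$ is locally constant on the whole of $p^{-1}(Z^s)$.
\end{cor}
\begin{proof}
Combine Theorem \ref{main1} with parts (ii) and (iii) of Proposition \ref{prop:limits}, noting that $N_1=U$.
\end{proof}

Now let $\tau=(P_1,\dots,P_l)$ be an HN type for sheaves on a polarised projective scheme. Sheaves of type $\tau$ correspond to the orbits of a parabolic group $P_\tau$ on a subscheme $Y^{ss}_\tau$ of a Quot scheme \cite[\S2.2]{HJ}. Call such a sheaf $\cE$ \emph{non-split} if its HN factors are stable and none of the inclusions $\cE^{(i-1)}\subset\cE^{(i)}$, $2\le i\le l$, in its HN filtration splits. Let $Y_\tau^{ns}\subset Y^{ss}_\tau$ be the corresponding set, and let $M^s(P_i)$ be the moduli space of stable sheaves with Hilbert polynomial $P_i$.

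\begin{cor}
The set $Y^{ns}_\tau$ is locally closed and has a geometric $P_\tau$-quotient if and only if $\dim\End(\cE)$ is locally constant on it. The quotient is then projective over $\prod_iM^s(P_i)$. For every $\tau$, the subset of $Y^{ns}_\tau$ on which $\dim\End(\cE)$ is maximal is locally closed, and has a geometric quotient which is projective over $\prod_iM^s(P_i)$.
\end{cor}
\begin{proof}
Let $X$ be the reduced closure of $Y^{ss}_\tau$. By \cite[\S4.2.4 and \S4.4.2]{HJ}, conditions (Q1) and (Q2) hold, $Z^s/R$ is the variety underlying $\prod_iM^s(P_i)$, and the set in Proposition \ref{prop:compare}(i) is $Y^{ns}_\tau$. Automorphisms preserve the HN filtration, so the $P_\tau$-stabiliser of a point has dimension $\dim\End(\cE)-1$. By Proposition \ref{prop:HM}(iii), this is also the dimension of the $U$-stabiliser at points of $Y^{ns}_\tau$. The first two claims now follow from Theorem \ref{main1}. For the last, let $c$ be the maximum of $\dim\stab_U$ on $Y_\tau^{ns}$, and apply Theorem \ref{main1} to the closed invariant subvariety $\{x\in X:\dim\stab_U(x)\ge c\}$.
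\end{proof}

\begin{thebibliography}{99}

\bibitem{BDHK} G.~B\'erczi, B.~Doran, T.~Hawes and F.~Kirwan, \emph{Geometric invariant theory for graded unipotent groups and applications}, J. Topol. \textbf{11} (2018), 826--855.

\bibitem{BDHK2} G.~B\'erczi, B.~Doran, T.~Hawes and F.~Kirwan, \emph{Projective completions of graded unipotent quotients}, arXiv:1607.04181.

\bibitem{BHK} G.~B\'erczi, V.~Hoskins and F.~Kirwan, \emph{Stratifying quotient stacks and moduli stacks}, arXiv:1711.10215.

\bibitem{BB} A.~Bia{\l}ynicki-Birula, \emph{On fixed point schemes of actions of multiplicative and additive groups}, Topology \textbf{12} (1973), 99--103.

\bibitem{CM} G.~Cooper and L.~Modin, \emph{Intrinsic non-reductive geometric invariant theory and moduli spaces of principal bundles with non-reductive structure groups}, arXiv:2610.38837.

\bibitem{CG} L.~Corwin and F.~P. Greenleaf, \emph{Representations of nilpotent Lie groups and their applications, Part I}, Cambridge University Press, 1990.

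\bibitem{GP} G.-M. Greuel and G.~Pfister, \emph{Geometric quotients of unipotent group actions}, Proc. London Math. Soc. (3) \textbf{67} (1993), 75--105.

\bibitem{HHJ} E.~Hamilton, V.~Hoskins and J.~Jackson, \emph{Relative geometric invariant theory: reductive and non-reductive}, arXiv:2609.05942.

\bibitem{HJ} V.~Hoskins and J.~Jackson, \emph{Quotients by parabolic groups and moduli spaces of unstable objects}, arXiv:2111.07429, version of November 2021.

\bibitem{King} A.~D. King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. Oxford (2) \textbf{45} (1994), 515--530.

\bibitem{Modin} L.~Modin, \emph{Moduli spaces for $\Theta$-strata and non-reductive quotients}, arXiv:2505.22812.

\bibitem{MFK} D.~Mumford, J.~Fogarty and F.~Kirwan, \emph{Geometric invariant theory}, third ed., Springer, 1994.

\bibitem{Qiao} Y.~Qiao, \emph{GIT for $\hat U$-actions on algebraic $\mathbb C$-schemes}, arXiv:2204.13884.

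\bibitem{Rei} Z.~Reichstein, \emph{Stability and equivariant maps}, Invent. Math. \textbf{96} (1989), 349--383.

\bibitem{Ros} M.~Rosenlicht, \emph{On quotient varieties and the affine embedding of certain homogeneous spaces}, Trans. Amer. Math. Soc. \textbf{101} (1961), 211--223.

\end{thebibliography}

\end{document}
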